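# Optimally robust quantum money with one beam splitter and classical verification

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct private quantum money from weak laser pulses with the largest possible tolerance to memoryless noise. The verifier uses one 50/50 beam splitter and two threshold detectors, and sends one classical message to the Bank. A note can be reused a number of times linear in its size. Security is unconditional and covers coherent attacks, adaptive queries and forged pulses with any number of photons.

We first add empty pulses to Kumar's coherent-state Sampling Matching notes and keep his circuit. For independent noise on each pulse that conserves photon number, the tolerable parity error is then $1/2-O(1/n^2)$ at pulse intensity $1/n$. At $n=14$ it exceeds 49.3%, compared with 21.4% for Kumar's single-photon scheme and a ceiling of 25% for Hidden Matching notes. We next give an explicit five-state scheme that attains the exact threshold for loss with thermal noise. Finally, we show that the same hardware tolerates a memoryless optical channel if and only if that channel is not antidegradable. No other encoding or verification method tolerates a larger set of channels.

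## 1 Introduction

Wiesner [1] observed that a banknote made of unknown quantum states cannot be duplicated. His notes must travel back to the Bank to be checked, and Gavinsky [2] showed that classical communication is enough. A usable scheme must also accept notes that have degraded in storage, although a forger with better equipment can hide behind that allowance. The amount of noise that a scheme can safely accept has therefore become a main figure of merit.

With classical verification, Pastawski et al. [3] tolerate an error rate of 14.6%. Georgiou and Kerenidis [4] tolerate 12.5% with a single round. Amiri and Arrazola [5] reached 23.03% with Hidden Matching states of dimension $n=14$. They conjectured a limit of 25% for large $n$, and proved that a broad class of schemes cannot exceed it. Kumar [6] replaced their programmable interferometer with a fixed circuit based on Sampling Matching [7], obtaining 21.4% for single-photon notes. He also proposed a coherent-state version that needs only one beam splitter and two threshold detectors, but left its security unproved.

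Coherent states are what experiments have mostly used [8, 9]; see [10] for a recent survey. Bozzio, Diamanti and Grosshans [11] analysed coherent-state notes with a squashing model and numerical semidefinite programming. They report security at error rates of about 1–2% and detector efficiencies above 80%, with numerical evidence that correlated attacks do not help.

In this work we prove security for the one-beam-splitter verifier and determine exactly which noise it can tolerate. Theorem 1 reduces the security of a reusable note to an inequality for a single copy. We apply it three times.

1. **Fixed reference (Theorem 2).** The Bank adds empty pulses to Kumar's notes, and the verifier performs the same measurement on every pulse. The tolerable parity error under photon-number-conserving noise tends to 50%. With additional loss, at transmittance $\eta$, it tends to $1-1/(2\eta)$.
2. **Thermal noise (Theorem 3).** Five note states and two reference phases tolerate transmittance $\eta$ with $\bar n$ added noise photons whenever $\eta>1/2+\bar n$. This threshold is exact.
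3. **Arbitrary noise (Theorem 4).** With finitely many arbitrarily weak note and reference states, and calibrated detectors of any efficiency, the circuit tolerates every memoryless channel that any scheme tolerates.

Several ingredients come from earlier work. Decoy pulses originate in key distribution [12], and our first inequality is a form of the trade-off between visibility and which-way information [13]. The product bound adapts an argument of Mittal and Szegedy [14], applied to money by Molina, Vidrick and Watrous [15]. Antidegradability is the standard no-cloning obstruction, and it also limits one-way key distribution [16]. Its boundary is known for thermal loss [17] and partly known for loss with dephasing [18]. A heterodyne storage test with a related boundary appears in [19]. Coherent probes [20] and displaced photodetection [21] are known to be tomographically complete. Our contribution is to show that reusable, classically verified money reaches this obstruction with threshold detectors, and to give explicit tests for the main optical noise models.

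Section 2 gives the definitions and tools. Sections 3.1–3.3 describe the scheme and prove correctness and unforgeability. Sections 3.4–3.6 establish the three tolerance results.

## 2 Materials and Methods

### 2.1 Definitions for Private Quantum Money

A note consists of classical data and $q$ *copies*, each a block of $m$ optical modes called pulses. Noise is a channel $\mathcal N$ on $m$ modes. It acts independently on each copy between issue and measurement.

As in [5, 6], we study a mini-scheme, in which one note is issued. Serial numbers with independent secrets give a full scheme in the usual way [22].

**Definition 2.1 (Mini-scheme).** The Bank prepares a note from a secret. A trusted verifier measures the note and communicates classically with the Bank, which announces a verdict. Verifications run independently, apart from a counter that limits their number to some $T\ge2$. We require two properties.

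- *Correctness.* The scheme is $\epsilon$-correct under $\mathcal N$ if each of the first $T$ verifications of an honest noisy note accepts with probability at least $1-\epsilon$.
- *Unforgeability.* An unbounded adversary receives the note before any noise acts. She sends up to $Q$ adaptively chosen classical messages to the Bank and sees the verdicts. She then produces two notes. The scheme is $\epsilon$-unforgeable if both pass honest verification with probability at most $\epsilon$.

A family of schemes *tolerates* $\mathcal N$ if, for every $\epsilon>0$ and every $Q$, some member has both properties.

Our verifiers hold no secret. The adversary can therefore simulate them, and her queries cover auxiliary visits to honest verifiers.

**Definition 2.2 (Antidegradable channel).** A channel $\Phi$ is antidegradable if some channel $\Lambda$ with two outputs has both marginal channels equal to $\Phi$.

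This is equivalent to the usual definition through the complementary channel [23]. Antidegradable channels form a convex set. If a two-output channel has marginals $\Phi_1$ and $\Phi_2$, then $(\Phi_1+\Phi_2)/2$ is antidegradable, as one sees by swapping the outputs with probability $1/2$.

### 2.2 Tools for the Money Scheme

#### 2.2.1 The verification circuit

The verifier mixes a pulse with a reference coherent state $|\beta\rangle$ on a 50/50 beam splitter. An input $|z\rangle$ sends amplitude $(z+\beta)/\sqrt2$ to detector $D_0$ and $(z-\beta)/\sqrt2$ to detector $D_1$. As in the coherent-state circuit of [6], the note and the verifier share a phase reference. The adversary also has this reference.

Let the detectors have efficiency $\kappa\in(0,1]$, and put $k=\kappa/2$ and $t=1-k$. Write $\hat n=\hat a^\dagger\hat a$, and let $\hat D(\beta)$ be the displacement operator. The event that $D_1$ is silent has the operator

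$$M_\beta=\hat D(\beta)\,t^{\hat n}\hat D(\beta)^\dagger,\qquad \langle z|M_\beta|z\rangle=e^{-k|z-\beta|^2}.\tag{1}$$

The event that $D_0$ is silent has the operator $M_{-\beta}$. The event that both are silent has the operator $e^{-\kappa|\beta|^2}(1-\kappa)^{\hat n}$.

Assign the value $+1$ to a click in $D_0$ alone, $-1$ to a click in $D_1$ alone, and $0$ to the other two outcomes. The mean of this value is given by

$$X_\beta=M_\beta-M_{-\beta}.$$

Independent dark counts of known probability multiply the three silence operators by known constants. They can be divided out of every statistic below, so we omit them.

**Lemma 1.** Let $K=t^{\hat n}\hat a$, and for $|\zeta|=1$ let $Y_\zeta=\zeta K^\dagger+\bar\zeta K$. For $\beta>0$,

$$X_{\zeta\beta}=k\int_{-\beta}^{\beta}\hat D(\zeta x)\,Y_\zeta\,\hat D(\zeta x)^\dagger\,dx.\tag{2}$$

As $\beta\to0$, we have $M_\beta\to t^{\hat n}$ and $X_{\zeta\beta}/(2k\beta)\to Y_\zeta$ in operator norm. If $\kappa=1$, then

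$$\|X_\beta|0\rangle\|\le\beta,\qquad \|X_\beta\|\le\tfrac43\beta.\tag{3}$$

*Proof.* We have $\langle z|Y_\zeta|z\rangle=2\operatorname{Re}(\bar\zeta z)e^{-k|z|^2}$. Differentiating (1) shows that both sides of (2) have the same expectation in every coherent state. They are therefore equal. The operators $t^{\hat n}$ and $Y_\zeta$ are compact and $\hat D$ is strongly continuous, which gives the limits.

Now let $k=t=1/2$. Then $M_\beta|0\rangle=e^{-\beta^2/2}e^{\beta\hat a^\dagger/2}|0\rangle$. Using $\sinh x\le xe^x$,

$$\|X_\beta|0\rangle\|^2=4e^{-\beta^2}\sinh(\beta^2/4)\le\beta^2.$$

The operator $Y_1$ anticommutes with $(-1)^{\hat n}$, so its nonzero eigenvalues occur in opposite pairs. Hence

$$\|Y_1\|^2\le\tfrac12\operatorname{Tr}Y_1^2=\sum_{j\ge0}(j+1)4^{-j}=\tfrac{16}{9}.$$

Equation (2) gives the second bound. ∎

#### 2.2.2 Tests on a single copy

The $m$ pulses of a copy pass through the circuit one after another. For reference amplitudes $\beta\in\mathbb C^m$, let $\Pi_{o|\beta}$ be the measurement operator of the click pattern $o$.

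A *test* consists of finite sets $A,B\subset\mathbb C^m$ and a real score $s(\alpha,\beta,o)$. Its mean on a channel $\Phi$ is

$$f(\Phi)=\frac1{|A||B|}\sum_{\alpha\in A,\ \beta\in B,\ o}s(\alpha,\beta,o)\operatorname{Tr}\big[\Pi_{o|\beta}\,\Phi(|\alpha\rangle\langle\alpha|)\big].\tag{4}$$

Every real linear combination of these click probabilities has this form, so we may specify a test by giving $f$.

The test *separates* $\mathcal N$ if there are $f^*$ and $\Delta>0$ such that

$$f(\Phi)\le f^*\ \text{ for all antidegradable }\Phi,\qquad f(\mathcal N)\ge f^*+\Delta.\tag{5}$$

We put $W=\max s-\min s$ and $\gamma=\Delta/W$. Then $0<\gamma\le1$.

#### 2.2.3 A product bound

We need the product argument of [14, 15] with an infinite-dimensional output, because forged pulses have no photon-number cutoff.

**Lemma 2.** Let $\mathcal H$ be finite-dimensional, $\mathcal K$ separable, and $\Gamma\ge0$ a bounded operator on $\mathcal H\otimes\mathcal K$. Suppose $\operatorname{Tr}\Gamma J\le\omega$ for the Choi operator $J$ of every channel from $\mathcal H$ to $\mathcal K$. Then $\operatorname{Tr}\Gamma^{\otimes q}J\le\omega^q$ for the Choi operator of every channel from $\mathcal H^{\otimes q}$ to $\mathcal K^{\otimes q}$.

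*Proof.* For $\sigma\ge0$ on $\mathcal H$, define

$$F(\sigma)=\sup\{\operatorname{Tr}\Gamma J:\ J\ge0,\ \operatorname{Tr}_{\mathcal K}J=\sigma\}.$$

This function is finite, concave and positively homogeneous, and $F(I)\le\omega$. Since $I$ is interior to its domain, there is a Hermitian $Z$ with

$$F(\sigma)\le F(I)+\operatorname{Tr}Z(\sigma-I)\quad\text{for all }\sigma\ge0.$$

Taking $\sigma=0$ and $\sigma=2I$ gives $\operatorname{Tr}Z=F(I)$, so $F(\sigma)\le\operatorname{Tr}Z\sigma$. Taking $J$ of rank one now gives $0\le\Gamma\le Z\otimes I$.

It follows that $\Gamma^{\otimes q}\le Z^{\otimes q}\otimes I$. The trace against a Choi operator is therefore at most $(\operatorname{Tr}Z)^q\le\omega^q$. ∎

## 3 Results

### 3.1 Private Quantum Money Scheme

Fix a test satisfying (5), a sample size $\ell$, and a number $T$ of uses. Set $q=\lceil4T\ell/\gamma\rceil$.

#### 3.1.1 Note Preparation Phase

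1. The Bank draws secret labels $\alpha_1,\dots,\alpha_q$ independently and uniformly from $A$.
2. It issues the state $\bigotimes_j|\alpha_j\rangle$ with a classical register $r=0^q$, which will mark used copies.
3. It sets a counter of accepted verifications to zero.

#### 3.1.2 Verification Phase

**Local testing**

1. The verifier rejects if $r$ marks more than $(T-1)\ell$ positions.
2. He chooses a uniformly random set $L$ of $\ell$ unmarked positions and marks them.
3. For each $j\in L$ he draws $\beta_j$ independently and uniformly from $B$, runs the circuit, and records the click pattern $o_j$.

**Communication with the Bank**

4. The verifier sends $(j,\beta_j,o_j)_{j\in L}$ over an authenticated classical channel.
5. The Bank accepts if its counter is below $T$ and
$$\frac1\ell\sum_{j\in L}s(\alpha_j,\beta_j,o_j)\ge f^*+\tfrac34\Delta.\tag{6}$$
It increases the counter only when it accepts.

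**Theorem 1.** If the test separates $\mathcal N$, the scheme is $e^{-\gamma^2\ell/8}$-correct under $\mathcal N$. An adversary making $Q$ queries forges with probability at most

$$(Q+1)^T e^{-\gamma^2q/8}+e^{-\gamma^2\ell/8}.\tag{7}$$

This is at most $2e^{-\gamma^2\ell/8}$ whenever $Q+1\le e^{\gamma\ell/4}$. In particular, the scheme tolerates $\mathcal N$.

The next two subsections prove the theorem.

### 3.2 Correctness

During its first $T$ verifications, an honest note passes the register and counter checks. Its $\ell$ sampled scores are independent, lie in an interval of length $W$, and have mean at least $f^*+\Delta$. By Hoeffding's inequality [24], condition (6) fails with probability at most

$$\exp\big(-2\ell(\Delta/4)^2/W^2\big)=e^{-\gamma^2\ell/8}.$$

### 3.3 Unforgeability of Banknotes

Imagine that each of the two final verifiers draws a reference for all $q$ positions, measures all of them, and only then chooses his sample. Missing pulses count as vacuum. Measurements on different positions commute, so the joint distribution of the verdicts is unchanged.

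Let $s_j^{(i)}$ be the score of verifier $i$ at position $j$, and let $S_i=q^{-1}\sum_js^{(i)}_j$. Define the event

$$\mathcal E=\{(S_1+S_2)/2\ge f^*+\Delta/4\}.$$

**1. Register manipulation.** Condition on both registers and all scores, and suppose that $\mathcal E$ fails. Choose a verifier $i$ with $S_i<f^*+\Delta/4$.

If his register passes step 1, it marks at most a fraction $T\ell/q\le\gamma/4$ of the positions. Removing these changes the average score by at most $\gamma W/4=\Delta/4$. The unmarked positions thus have average score below $f^*+\Delta/2$.

Hoeffding's inequality also holds for sampling without replacement [24]. His sample therefore satisfies (6) with probability at most $e^{-\gamma^2\ell/8}$, and

$$\mathbb P[\text{both notes pass}]\le\mathbb P[\mathcal E]+e^{-\gamma^2\ell/8}.\tag{8}$$

**2. Adaptive forging.** Pad the adversary's queries to exactly $Q$ with rejected messages. Her verdicts form a binary string $b$ with at most $T$ ones. There are at most $(Q+1)^T$ such strings.

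For each $b$, run the adversary with the answers $b$ supplied in place of the Bank's. This defines a channel $\Lambda_b$, from one note to two, that does not depend on the secret.

For each secret, the real runs with verdicts $b$ are exactly those runs of $\Lambda_b$ in which the Bank would have answered her messages with $b$. Dropping this restriction only increases the probability of an event. Hence

$$\mathbb P[\mathcal E]\le\sum_b\mathbb P_{\Lambda_b}[\mathcal E].\tag{9}$$

**3. General forging.** It remains to bound the probability of $\mathcal E$ for an arbitrary channel without queries.

*Collective attack.* Consider a channel from one copy to two, with marginals $\Phi_1$ and $\Phi_2$. The average $\bar s$ of the two scores has mean $f((\Phi_1+\Phi_2)/2)\le f^*$, and it lies in an interval of length $W$. For $\lambda>0$, Hoeffding's lemma gives

$$\mathbb E\,e^{\lambda\bar s}\le\omega:=\exp(\lambda f^*+\lambda^2W^2/8).\tag{10}$$

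*Coherent attack.* Let $\mathcal H$ be the span of the states $|\alpha\rangle$ with $\alpha\in A$. Define the positive bounded operators

$$G_\alpha=\frac1{|B|}\sum_{\beta,o}e^{\lambda s(\alpha,\beta,o)/2}\,\Pi_{o|\beta},\qquad
\Gamma=\frac1{|A|}\sum_{\alpha}(|\alpha\rangle\langle\alpha|)^{\mathsf T}\otimes G_\alpha\otimes G_\alpha.$$

For a single-copy attack with Choi operator $J$, the left side of (10) equals $\operatorname{Tr}\Gamma J$. Every channel on $\mathcal H$ extends to the full input space, so the hypothesis of Lemma 2 holds.

Labels and references are independent across positions. For any joint attack on the note, with Choi operator $J$, we therefore have

$$\mathbb E\,e^{\lambda q(S_1+S_2)/2}=\operatorname{Tr}\Gamma^{\otimes q}J\le\omega^q.$$

Markov's inequality with $\lambda=\Delta/W^2$ gives $\mathbb P_{\Lambda_b}[\mathcal E]\le e^{-\gamma^2q/8}$. Together with (8) and (9), this proves (7).

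Finally, if $Q+1\le e^{\gamma\ell/4}$, then $(Q+1)^T\le e^{\gamma^2q/16}$. Since $q\ge2\ell$, the first term of (7) is then at most the second. This proves Theorem 1. ∎

**Remark (a fixed reference train).** Suppose that copies can be read in any order and that $|B|$ divides $\ell$. The verifier may then use a fixed public train containing each $\beta\in B$ equally often, and feed in his sample in random order. This is the protocol above conditioned on balanced references, an event of probability at least $(\ell+1)^{-|B|}$ for each verifier. The error bounds grow by at most a factor $(\ell+1)^{2|B|}$ and remain exponentially small.

### 3.4 Noise Tolerance up to 50% with a Fixed Reference

Take $m=1$ and $\kappa=1$. In this subsection, detector inefficiency is counted as loss in $\mathcal N$, which can only favour the adversary. Let

$$A=\{0,\sqrt\mu,-\sqrt\mu\},\qquad B=\{\beta\},\qquad \mu,\beta>0.$$

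For $\mu=\beta^2=1/n$, these are the pulses and the reference of [6], together with an empty pulse.

Write $p=1-e^{-\mu}$, $\rho_\pm=|{\pm\sqrt\mu}\rangle\langle\pm\sqrt\mu|$, $X=X_\beta$, $P=|0\rangle\langle0|$ and $\bar P=I-P$. For a channel $\Phi$, define

$$d=\operatorname{Tr}\bar P\,\Phi(|0\rangle\langle0|),\qquad
\tau=\frac{\operatorname{Tr}\bar P\,\Phi(\rho_++\rho_-)}{2p},\qquad
g=\frac{\operatorname{Tr}X\,\Phi(\rho_+-\rho_-)}{4\beta\sqrt p}.$$

Thus $d$ measures light appearing in empty pulses, $\tau$ measures light surviving in the other pulses, and $g$ measures interference. The no-click operator is $e^{-\beta^2}P$, so all three are linear combinations of click probabilities.

If one verifier's pulse reveals whether a photon was present, the other verifier cannot see interference between its presence and absence. The next lemma makes this quantitative.

**Lemma 3.** Put $h=\sqrt{2d}$ and $y=1-\tau+d/p+h$. Every antidegradable channel satisfies $y\ge0$ and

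$$g\le\sqrt y+\tfrac43(p+h).\tag{11}$$

*Proof.* Let $U$ be an isometric dilation of a channel whose two marginals equal $\Phi$. Subscripts indicate the output on which an operator acts. Set

$$v=\tfrac12U\big(|\sqrt\mu\rangle+|{-\sqrt\mu}\rangle\big),\qquad
w=\tfrac12U\big(|\sqrt\mu\rangle-|{-\sqrt\mu}\rangle\big).$$

Then $\|v\|\le1$ and $\|w\|^2=p-p^2/2$. Expanding the definitions gives

$$\beta\sqrt p\,g=\operatorname{Re}\langle v,X_1w\rangle,\qquad
p\tau=\|\bar P_2v\|^2+\|\bar P_2w\|^2.$$

The vector $v$ is $\sqrt{1-p}\,U|0\rangle$ plus a vector of norm $p/\sqrt2$. For $i=1,2$ it follows that

$$\|\bar P_iv\|\le\xi:=\sqrt d+p/\sqrt2.$$

Consequently,

$$\|P_2w\|^2=\|w\|^2-p\tau+\|\bar P_2v\|^2\le p-\tfrac{p^2}2-p\tau+\xi^2=py.$$

In particular $y\ge0$.

Write $v=P_1P_2v+v'$. Since $I-P_1P_2\le\bar P_1+\bar P_2$, we have $\|v'\|\le\sqrt2\,\xi=p+h$. The operators $X_1$ and $P_2$ commute, so (3) gives

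$$|\langle v,X_1w\rangle|\le\|XP\|\,\|P_2w\|+\|X\|\,\|v'\|\,\|w\|
\le\beta\sqrt{py}+\tfrac43\beta(p+h)\sqrt p.$$

Dividing by $\beta\sqrt p$ proves (11). ∎

The proof also covers light in extra modes, such as another polarisation, that reach the detectors without meeting the reference. If $\hat n'$ counts these photons, $X$ becomes $X\otimes2^{-\hat n'}$ and $P$ becomes the vacuum projector of all the modes. The bounds on $\|XP\|$ and $\|X\|$ are unchanged, and the proof of Theorem 1 applies to any output space.

**Theorem 2.** Fix $g_0$, $\tau_0\le1$ and $d_0\ge0$, and define $h_0,y_0$ from them as in Lemma 3. Suppose that

$$\theta:=g_0-\tfrac43(p+h_0)>\sqrt{y_0}.$$

Put $c=1+8\theta/3$ and $\phi=h_0+(\theta^2-y_0)/c$. The test

$$f=2\theta g+\tau-\Big(\frac1p+\frac c\phi\Big)d,\qquad
f^*=1+\theta^2+\frac{8\theta p}3+\frac{c\phi}2\tag{12}$$

separates every channel with $g\ge g_0$, $\tau\ge\tau_0$ and $d\le d_0$, with gap $\Delta=(\theta^2-y_0)/2$. One family of schemes therefore tolerates all these channels.

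*Proof.* For an antidegradable channel, multiply (11) by $2\theta$ and use $2\theta\sqrt y\le\theta^2+y$. This gives

$$2\theta g+\tau-d/p\le1+\theta^2+8\theta p/3+ch.$$

Since $h\le d/\phi+\phi/2$, we obtain $f\le f^*$.

At $(g_0,\tau_0,d_0)$, substitution gives

$$f-f^*=\theta^2-y_0-c\,\frac{(\phi-h_0)^2}{2\phi}
\ge\theta^2-y_0-\frac{c(\phi-h_0)}2=\Delta.$$

The function $f$ increases with $g$ and $\tau$ and decreases with $d$, which completes the proof. ∎

We now express this result in the error measure of [5, 6]. Let $e_1\le1/2$ be the probability that a signed pulse triggers the wrong detector, given that exactly one detector clicks. Put $V=1-2e_1$. A Sampling Matching parity comes from two such clicks, so its error rate is

$$e_{\rm par}=2e_1(1-e_1)=(1-V^2)/2.$$

**Corollary.** Let each pulse undergo loss with transmittance $\eta$, followed by any channel that conserves photon number. With $\mu=1/n$ and $\beta^2=\eta/n$, the scheme tolerates this noise whenever

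$$e_{\rm par}<\frac12-\frac{e^{4/n}}{2\eta}\Big(\sqrt{1-\eta}+\frac4{3n}\Big)^2.\tag{13}$$

*Proof.* Empty pulses stay empty, so $d=0$. By concavity,

$$\tau=\frac{1-e^{-\eta\mu}}{1-e^{-\mu}}\ge\eta.$$

A noisy signed pulse and its reference together contain a Poisson number of photons with mean $2\beta^2$. A total of one photon causes exactly one click. The single-click probability $p_1$ is therefore at least $2\beta^2e^{-2\beta^2}$. Since $p\le\mu$,

$$g=\frac{Vp_1}{2\beta\sqrt p}\ge V\sqrt\eta\,e^{-2/n}.$$

Theorem 2 applies with $\tau_0=\eta$ and $d_0=0$ as soon as the right side exceeds $\sqrt{1-\eta}+4/(3n)$. This condition is (13). ∎

The corollary includes arbitrary phase noise and mode mismatch. The table lists values of (13), rounded down.

| Transmittance | $n=14$ | $n=100$ | $n\to\infty$ |
|---|---|---|---|
| $\eta=1$ | 49.3% | 49.9% | 50% |
| $\eta=0.9$ | 37.4% | 43.7% | 44.4% |
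| $\eta=0.8$ | 25.5% | 36.2% | 37.5% |
| $\eta=0.6$ | none | 13.8% | 16.6% |

Kumar's single-photon verifier rejects whenever a photon is lost or added, so his 21.4% should be compared with the first row. The value 50% cannot be improved. A uniformly random phase produces that error rate and acts as a photon-number measurement, which is antidegradable.

As $n\to\infty$, condition (13) becomes $\eta(1+V^2)>1$. This is the boundary found by Mele et al. [18] for the loss–dephasing channel restricted to at most one photon.

**Comparison under the same noise.** Suppose that each pulse has its sign flipped independently with probability $(1-V)/2$. The single-photon states $|x\rangle=n^{-1/2}\sum_j(-1)^{x_j}|j\rangle$ used in [5, 6] become

$$V^2|x\rangle\langle x|+(1-V^2)I/n.$$

Their parity error is $(1-V^2)/2$, the same as ours.

If $V^2\le1/2$, a forger can send the original to the first verifier with probability $V^2$ and to the second with probability $V^2$. Any verifier who does not receive it gets $I/n$. Both then hold exactly the honest noisy state. No verification of those notes tolerates this noise at 25% error, whereas our scheme, for large $n$, tolerates it at every rate below 50%.

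### 3.5 The Exact Threshold for Thermal Noise

For $0<\eta\le1$, the thermal loss channel $\mathcal N_{\eta,\bar n}$ maps $|\alpha\rangle$ to a thermal state with $\bar n$ mean photons, displaced by $\sqrt\eta\,\alpha$.

**Theorem 3.** If $\eta>1/2+\bar n$, then a test with

$$A=\{0,\pm\alpha,\pm i\alpha\},\qquad B=\{\alpha,i\alpha\}$$

separates $\mathcal N_{\eta,\bar n}$, provided that $\kappa$ and then $\alpha>0$ are chosen small enough. If $\eta\le1/2+\bar n$, no scheme tolerates this channel.

A small $\kappa$ is obtained by placing fixed attenuators before the detectors.

*Proof.* Define the statistics

$$g_\alpha(\Phi)=\frac1{16k\alpha^2}\sum_{\zeta\in\{1,i\}}\operatorname{Tr}\Big[X_{\zeta\alpha}\,\Phi\big(|\zeta\alpha\rangle\langle\zeta\alpha|-|{-\zeta\alpha}\rangle\langle-\zeta\alpha|\big)\Big],$$

$$\nu_\alpha(\Phi)=\frac{1-\operatorname{Tr}M_\alpha\Phi(|0\rangle\langle0|)}k.$$

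As $\alpha\to0$, the difference of input states divided by $2\alpha$ tends in trace norm to $\zeta|1\rangle\langle0|+\bar\zeta|0\rangle\langle1|$. Apply Lemma 1. The terms containing $\zeta^2$ or $\bar\zeta^2$ cancel in the sum. Uniformly over channels, we obtain

$$g_\alpha\to\tilde g=\operatorname{Re}\operatorname{Tr}K\Phi(|1\rangle\langle0|),\qquad
\nu_\alpha\to\tilde\nu=\operatorname{Tr}R\,\Phi(|0\rangle\langle0|),$$

where $R=(I-t^{\hat n})/k$.

On the $j$-photon state, $KK^\dagger+K^\dagger K$ has eigenvalue

$$(j+1)t^{2j}+jt^{2j-2}\le1+2jt^{j-1}\le1+2\,\frac{1-t^j}{1-t}.$$

Thus $KK^\dagger+K^\dagger K\le I+2R$.

Let $\Phi$ be antidegradable, take $U$ as in Lemma 3, and put $u=U|0\rangle$. Then

$$2\tilde g=\operatorname{Re}\big\langle(K_1^\dagger+K_2^\dagger)u,\ U|1\rangle\big\rangle.$$

Operators on different outputs commute, so

$$\begin{aligned}
4\tilde g^2&\le\|(K_1^\dagger+K_2^\dagger)u\|^2\\
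&=\|K_1^\dagger u\|^2+\|K_2^\dagger u\|^2+2\operatorname{Re}\langle K_2u,K_1u\rangle\\
&\le\sum_{i=1,2}\big(\|K_i^\dagger u\|^2+\|K_iu\|^2\big)\le2+4\tilde\nu.
\end{aligned}$$

Hence $2\theta\tilde g-\tilde\nu\le\theta^2+1/2$ for every real $\theta$.

For the honest channel, a Gaussian average of (1) gives

$$\operatorname{Tr}M_\beta\,\mathcal N_{\eta,\bar n}(|z\rangle\langle z|)=\frac1{1+k\bar n}\exp\Big(-\frac{k|\sqrt\eta\,z-\beta|^2}{1+k\bar n}\Big).$$

Its limiting statistics are therefore $\tilde g=\sqrt\eta/(1+k\bar n)^2$ and $\tilde\nu=\bar n/(1+k\bar n)$.

Choose $\theta=\sqrt\eta/(1+k\bar n)^2$ and the test $f=2\theta g_\alpha-\nu_\alpha$. Its gap is at least

$$\frac{\eta}{(1+k\bar n)^4}-\frac{\bar n}{1+k\bar n}-\frac12-o(1)\qquad(\alpha\to0).$$

If $\eta>1/2+\bar n$, this is positive for small $k$ and then small $\alpha$.

For the converse we recall why the channel is otherwise antidegradable [17]. Apply a quantum-limited amplifier or attenuator of power gain $2\eta$, followed by a 50/50 beam splitter. Each output has transmittance $\eta$ and $\max(\eta-1/2,0)$ noise photons. If $\eta\le1/2+\bar n$, adding Gaussian noise makes both marginals equal to $\mathcal N_{\eta,\bar n}$. The implication (i) ⇒ (ii) of Theorem 4 below completes the proof. ∎

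### 3.6 Optimal Tolerance for Arbitrary Noise

We now allow any channel on a block of $m$ pulses. It may be non-Gaussian, mix the pulses, or add unbounded energy.

**Theorem 4.** Fix a channel $\mathcal N$ on $m$ modes, an efficiency $\kappa\in(0,1]$ and an amplitude bound $a>0$. The following are equivalent.

(i) Some family of schemes satisfying Definition 2.1, with any encoding and any verification measurement, tolerates $\mathcal N$.

(ii) $\mathcal N$ is not antidegradable.

(iii) Some test with all amplitudes in $\Omega=\{z\in\mathbb C^m:|z|<a\}$ separates $\mathcal N$.

When they hold, the scheme of Section 3.1 tolerates $\mathcal N$ with the bounds of Theorem 1.

*Proof.* The implication (iii) ⇒ (i) is Theorem 1.

For (i) ⇒ (ii), suppose that $\Lambda$ has both marginals equal to $\mathcal N$. The adversary applies $\Lambda$ to every copy and duplicates the classical data. Each resulting note, jointly with the Bank's secret, is in exactly the state of an honest noisy note. This holds even if the copies are entangled. Both notes pass with probability at least $1-2\epsilon$, which contradicts $\epsilon$-unforgeability for $\epsilon<1/3$.

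For (ii) ⇒ (iii), suppose that no such test separates $\mathcal N$. We construct a channel with both marginals equal to $\mathcal N$.

**Step 1: matching the click statistics.** Choose finite sets $\Omega_1\subset\Omega_2\subset\cdots$ whose union $\Omega_\infty$ is a dense subset of $\Omega$.

For $A=B=\Omega_j$, the vectors of click probabilities of antidegradable channels form a convex set in a finite-dimensional space. The vector of $\mathcal N$ lies in its closure, since otherwise a separating hyperplane would define a separating test.

There is therefore an antidegradable $\Phi_j$ whose click probabilities on $\Omega_j$ are within $1/j$ of those of $\mathcal N$. Write $M_\beta=M_{\beta_1}\otimes\cdots\otimes M_{\beta_m}$. For all $\alpha,\beta\in\Omega_\infty$,

$$\operatorname{Tr}M_\beta\Phi_j(|\alpha\rangle\langle\alpha|)\longrightarrow\operatorname{Tr}M_\beta\,\mathcal N(|\alpha\rangle\langle\alpha|).\tag{14}$$

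**Step 2: completeness of probes and measurements.** Let $O$ be a bounded operator. The function $e^{|z|^2}\langle z|O|z\rangle$ is an everywhere convergent power series in $z$ and $\bar z$, whose coefficients determine $O$. If it vanishes on $\Omega_\infty$, it vanishes on $\Omega$ by continuity, and so $O=0$. By the Hahn–Banach theorem, the projectors $|\alpha\rangle\langle\alpha|$ with $\alpha\in\Omega_\infty$ span a dense subspace of the trace-class operators.

Next, we have

$$M_\beta=\frac1{(\pi t)^m}\int e^{-k|z-\beta|^2/t}\,|z\rangle\langle z|\,d^{2m}z.$$

This follows at $\beta=0$ by comparing Fock matrix elements, and in general by displacement.

For trace-class $\sigma$, the function $\beta\mapsto\operatorname{Tr}\sigma M_\beta$ is thus the convolution of a Gaussian with the integrable function $\langle z|\sigma|z\rangle$. It is real-analytic, so if it vanishes on $\Omega_\infty$ it vanishes everywhere. The Fourier transform of a Gaussian has no zeros. Hence $\langle z|\sigma|z\rangle$ vanishes identically, and $\sigma=0$.

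The operators $M_\beta$ are compact, and the trace class is the dual of the compact operators. By Hahn–Banach again, the $M_\beta$ with $\beta\in\Omega_\infty$ span a norm-dense subspace of the compact operators.

Channels contract the trace norm, so (14) extends to

$$\operatorname{Tr}O\,\Phi_j(\rho)\longrightarrow\operatorname{Tr}O\,\mathcal N(\rho)\tag{15}$$

for every state $\rho$ and every compact $O$.

**Step 3: no escape to high photon numbers.** Let $\Lambda_j$ have both marginals equal to $\Phi_j$. Fix a state $\rho$ and $\delta>0$. Choose a finite-rank projector $G$ with $\operatorname{Tr}G\mathcal N(\rho)>1-\delta$. By (15), for all large $j$,

$$\operatorname{Tr}(G\otimes G)\Lambda_j(\rho)\ge1-2\operatorname{Tr}(I-G)\Phi_j(\rho)>1-2\delta.$$

The gentle measurement inequality states that

$$\|\sigma-E\sigma E\|_1\le2\sqrt{1-\operatorname{Tr}E\sigma}$$

for a state $\sigma$ and a projector $E$. All but finitely many $\Lambda_j(\rho)$ therefore lie within $2\sqrt{2\delta}$ of a bounded finite-dimensional set. Since $\delta$ is arbitrary, the sequence $\Lambda_j(\rho)$ is relatively compact in trace norm.

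**Step 4: the limiting channel.** A diagonal argument gives a subsequence along which $\Lambda_j$ converges on a countable dense set of states. By contractivity and linearity, it converges in trace norm on every trace-class operator.

The limit $\Lambda$ is linear, completely positive and trace-preserving. By (15), both its marginals equal $\mathcal N$. Thus $\mathcal N$ is antidegradable. ∎

## 4 Discussion

One beam splitter, two threshold detectors and weak laser pulses suffice for reusable quantum money under every memoryless optical channel that permits such money at all. Single-photon sources, larger interferometers, error-correcting codes and quantum communication with the Bank may shorten a note, but they cannot enlarge this set of channels. In particular, Theorem 4 covers every such channel tolerated by the schemes of [3–6], including noise that mixes the pulses of a block.

The 50% figure concerns noise that conserves the photon number of each pulse, and it is consistent with the 25% bound of [5]. Our Bank checks the empty pulses and the surviving intensity as well as the interference errors. A forger who splits the note can imitate the error rate, but she cannot imitate all three statistics. For other noise, the relevant conditions are those of Theorems 2–4.

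We have assumed a trusted, calibrated verifier with a phase reference, and a Bank that chooses its test for the expected noise. The tests in Theorems 2 and 3 are explicit. Theorem 4 proves that a finite test exists but does not bound its size or its gap.

We have not optimised the length of the note. For security $\epsilon$ and a number of queries within the range of Theorem 1, a verification consumes $O(\gamma^{-2}\log(1/\epsilon))$ copies and a note contains $O(T\gamma^{-3}\log(1/\epsilon))$ copies. The parameter $\gamma$ is small for weak pulses and near a threshold. Finding the shortest notes for a given channel, and removing the shared phase reference, remain open.
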